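# Thermalization and ergodic dynamics in a kicked top with many qubits

Claude

*Autonomous unpublished manuscript*

**A closed quantum system is expected to forget how it was prepared. Neill et al. observed the onset of this behavior in a kicked top of three qubits, for some initial states and up to twenty steps [1]. Whether the model thermalizes when it is large has been left to numerics. Here we prove that it does, for a dense set of interaction strengths. Every symmetric product state relaxes locally to the microcanonical ensemble, in a time independent of the number of qubits. For typical product states, any given observable, local or not, stays near its microcanonical value at most times, however long one waits. Almost all Floquet eigenstates are thermal. Ergodicity survives almost every fixed detuning of the kick strength. The proofs rest on an exact solution of the dynamics as a quantum walk on a tree.**

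A drop of ink stirred into water ends up evenly spread, wherever it fell. Statistical mechanics assumes something similar of an isolated quantum system: after a short time, an observable should take its average over all accessible states. The kicked top [2] is a standard place to test this assumption. Does it thermalize when it contains many qubits? Does it do so from every product state, and does it stay thermal?

The experiment of Ref. [1] found single-qubit entropies near 0.8 out of a possible 1.0, and a 94% overlap between the time-averaged state and the microcanonical ensemble. Both findings held for initial states in the chaotic region, while other states failed to thermalize. Later work solved three and four qubits exactly [3] and found special couplings with periodic motion in larger systems [4,5]. Zou and Wang showed that at a resonant coupling each kick splits a coherent state into several [6]. The number of branches grows exponentially, and they followed the dynamics only near the lowest resonances.

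There is evidence of eigenstate thermalization in a variant of the model [7]; see Ref. [8] for a review. Proofs of thermalization exist for other systems, including translation-invariant lattices at high temperature [9] and certain Clifford circuits [10]. We know of no such proof for the large kicked top at any coupling.

Here we study the model of Ref. [1] with $n=2j$ qubits and $\hbar=1$. One step of the evolution is
$$U=e^{-i\alpha J_z^2}\,e^{-i\pi J_y/2},\qquad \alpha=\kappa/n. \tag{1}$$
The parameter $\alpha$ is the area of the pairwise interaction pulse. We hold it fixed as qubits are added, and take
$$\alpha=\pi a/b,\qquad a,b\text{ coprime},\quad b\text{ odd}. \tag{2}$$
These values are dense. The two pulse areas used in Ref. [1] lie within 1% of $\pi/19$ and $4\pi/15$.

The initial state is $|x\rangle=u^{\otimes n}$, where the qubit state $u$ has Bloch vector $x$. Integrals over $x$ use the uniform probability measure on the sphere. The motion stays in the symmetric subspace $H_n$, of dimension $n+1$, and the microcanonical state $\rho_{\rm mc}$ is maximally mixed on $H_n$. Its $k$-qubit marginal $\rho_{\rm mc}^{(k)}$ is maximally mixed on $H_k$. Let $\rho_k(t)$ be the state of $k$ qubits after $t$ steps, and let $\|\cdot\|_F$ be the Frobenius norm.

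**Theorem 1.** *Let $b\ge5$ in Eq. (2). There are numbers $\varepsilon_t$, depending only on $a$ and $b$, with $\sum_t\varepsilon_t<\infty$, such that*
$$\big\|\rho_k(t)-\rho_{\rm mc}^{(k)}\big\|_F\le\varepsilon_t+n\,e^{-\sqrt n/4} \tag{3}$$
*for every $x$, every $k\le n/2$, and all $1\le t\le T_n=\lfloor(\log_2 n)/(22b)\rfloor$. For $b\ge29$, $\varepsilon_t$ decays exponentially. For $b=1$ and $b=3$, no such bound holds with $\varepsilon_t\to0$.*

The entanglement entropy $S_k$ of the block is at least $-\log_2{\rm Tr}\,\rho_k^2$, so
$$0\le\log_2(k+1)-S_k\le\log_2\!\Big(1+(k+1)\big\|\rho_k-\rho^{(k)}_{\rm mc}\big\|_F^2\Big).$$
For fixed $k$, the entropy therefore approaches its maximum uniformly over the sphere of initial states. No low-entropy regions remain in a large system, and no time average is needed.

We next turn to the full system and to late times. The overlap used in Ref. [1] is unsuitable at large $n$: an average over $T$ steps has rank at most $T$, so its overlap is at most $\sqrt{T/(n+1)}$. We test ergodicity on the observables themselves, through
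$$\mathcal D_n(T)=\sup_{\|B\|\le1}\frac1T\sum_{t=0}^{T-1}\int dx\,\big|\langle x|U^{-t}BU^t|x\rangle-{\rm Tr}\,\rho_{\rm mc}B\big|^2. \tag{4}$$
The supremum includes all $n$-qubit operators. Since $B$ can be replaced by $U^{-t_0}BU^{t_0}$, the same quantity controls every window of $T$ consecutive steps.

**Theorem 2.** *Let $b\ge5$ in Eq. (2). For all $n\ge2$ and $T\ge1$,*
$$\mathcal D_n(T)\le\frac{C}{\min(T,\log n)}. \tag{5}$$
*For any orthonormal eigenbasis $\{|m\rangle\}$ of $U$ on $H_n$ and any observable $A$ on $k$ qubits,*
$$\frac1{n+1}\sum_m\big|\langle m|A|m\rangle-{\rm Tr}\,\rho_{\rm mc}A\big|^2\le\frac{C_k\|A\|^2}{\log n}. \tag{6}$$
*The constants depend only on $a$, $b$ and, in Eq. (6), $k$.*

The square in Eq. (4) is taken before the time average. Equation (5) thus gives the equality of time and state averages, and it also shows that fluctuations in time vanish. Equation (6) is the weak eigenstate thermalization hypothesis. Neither statement assumes anything about spectral degeneracies.

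Ergodicity does not require exact tuning.

**Theorem 3.** *Let $b\ge3$ be odd and coprime to $a$, and let $\kappa=n\pi a/b+\delta$. For every real $\delta$ outside a countable set and every $T$,*
$$\limsup_{n\to\infty}\mathcal D_n(T)\le C/T,$$
*where $C$ depends only on $b$. The left side of Eq. (6) also tends to zero for each fixed $A$.*

The mechanism is branching. Each resonant kick is a superposition of $b$ rotations [6], and successive kicks generate a free product of cyclic groups [11]. The state then performs a quantum walk on this group, in which paths that turn back interfere. We solve the walk by the subordination method of free probability [13]; related equations occur for other walks on trees [14]. The solution shows that the walker escapes, and that its amplitude is unchanged when any single rotation in a word is inverted. Together with a spectral gap [12], this symmetry spreads the branches evenly over the sphere. It also suppresses interference between branches that land on the same point, which is why no initial state is exceptional.

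Brooks, Le Masson and Lindenstrauss used the same spectral gap, together with the separation of algebraic rotations, to prove quantum ergodicity for averaging operators on the sphere [15]. We borrow that strategy. The idea that finite-time correlations control all longer time windows appears in Ref. [16].

These results establish the ergodic behavior suggested by the three-qubit experiment in the limit of many qubits. They are asymptotic, and the constants make Eq. (3) informative only far beyond present device sizes. We do not treat even $b$, or the limit of fixed $\kappa$. Whether every eigenstate is thermal, and whether every product state stays thermal beyond $T_n$, remain open.

# Supplementary Information

## I. Resonant pulses

An element $g\in SU(2)$ acts on the qubits as $g^{\otimes n}$, which we also write as $g$. Let
$$\zeta=e^{-2\pi i\sigma_z/b},\qquad \xi=e^{-2\pi i\sigma_x/b}.$$
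The operator $M=2J_z$ has integer eigenvalues with the parity of $n$, and $\zeta$ acts as $e^{-2\pi iM/b}$.

Choose integers with $a=8a_1+ba_2$, so that $a_1$ is coprime to $b$. Then
$$e^{-i\alpha J_z^2}=e^{-2\pi ia_1M^2/b}\,e^{-2\pi ia_2M^2/8}.$$
The last factor is a scalar for odd $n$ and the rotation $e^{-i\pi a_2J_z}$ for even $n$. The first factor is an even function of $M$ mod $b$. Its Fourier coefficients are Gauss sums, so it equals
$$D(\zeta)=\sum_{p\bmod b}c_p\zeta^p,\qquad c_p=c_{-p},\quad |c_p|^2=1/b.$$

Up to a phase, $U=D(\zeta)\,r$, where the rotation $r$ exchanges the $x$ and $z$ axes up to sign. Because $c_p$ is even, conjugation by $r$ exchanges $D(\zeta)$ and $D(\xi)$. Hence, up to a phase,
$$U^t=r^tW_t,\qquad W_t=\underbrace{\cdots D(\xi)D(\zeta)D(\xi)}_{t\text{ factors}}=\sum_{g\in\Gamma}w_t(g)\,g, \tag{S1}$$
where $\Gamma$ is the group generated by $\zeta$ and $\xi$. We define $w_t$ by multiplying in the group algebra, so it does not depend on $n$. Note that $\sum_g|w_t(g)|\le b^{t/2}$. The rotation $r^t$ does not change the distance in Eq. (3).

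We use two published theorems.

* **Radin and Sadun [11].** Rotations of odd orders $p,q\ge3$ about perpendicular axes generate the free product $\mathbb Z_p*\mathbb Z_q$.
* **Bourgain and Gamburd [12].** A finitely generated nonabelian free subgroup of $SU(2)$ with algebraic entries has a spectral gap. In particular, no sequence of unit vectors in the mean-zero space $L^2_0(S^2)$ is asymptotically fixed by all its generators.

For odd $b\ge3$, the first theorem gives $\Gamma\cong\mathbb Z_b*\mathbb Z_b$, acting faithfully on the sphere. Each $g\in\Gamma$ is a unique reduced word whose letters alternate between nontrivial powers of $\zeta$ and of $\xi$. We write $|g|$ for the number of letters and $e$ for the empty word.

**Lemma 1.** *Let $C^z_p=(\zeta^p+\zeta^{-p})/2$ and $C^x_p=(\xi^p+\xi^{-p})/2$ act on $L_0^2(S^2)$. There is $\theta\in[2^{-1/2},1)$ such that $\|C^z_pC^x_{p'}\|\le\theta^2$ for all $p,p'\not\equiv0$ mod $b$.*

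*Proof.* Since $b$ is odd, $C^z_p$ has norm at most $\cos(\pi/b)$ on the orthogonal complement of the vectors fixed by $\zeta^p$. The same holds for $C^x_{p'}$. If the product had norm one, some sequence of unit vectors would be asymptotically fixed by both $\xi^{p'}$ and $\zeta^p$. These generate a free product of cyclic groups of order at least three, which contains a free group of rank two. This contradicts the spectral gap. There are finitely many pairs $(p,p')$, so one $\theta$ serves for all. ∎

An alternating product of $L$ such self-adjoint operators therefore has norm at most $\theta^{L-1}$. The same bound holds for the action ${\rm Ad}(g)B=gBg^\dagger$ on traceless operators of any $H_k$, because this representation is the sum of spins $1,\dots,k$.

**Lemma 2.** *If $\gamma\ne e$ and $|\gamma|\le L$, then $\|\gamma-1\|^2=2-{\rm Tr}\,\gamma\ge2^{-b(L+2)}$, where $\gamma$ is viewed as a $2\times2$ matrix.*

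*Proof.* Each letter has entries in $\tfrac12\mathbb Z[e^{2\pi i/b}]$, and Galois automorphisms send letters to letters. Thus $2^L(2-{\rm Tr}\,\gamma)$ is a nonzero algebraic integer of degree less than $b$, with all conjugates bounded by $2^{L+2}$. The product of its conjugates has modulus at least one. ∎

## II. Amplitudes of the walk

Define
$$E_t=\sum_g\theta^{|g|}\,|w_t(g)|^2,$$
which is small when the walker is far from $e$.

**Lemma 3.** *The amplitude $w_t(g)$ is unchanged if any letter of $g$ is replaced by its inverse. For odd $b\ge5$, $\sum_tE_t<\infty$. For odd $b\ge29$, $E_t$ decays exponentially.*

*Proof.* Regard $D$ as a unitary element of the group algebra of $\mathbb Z_b$. Let $\tau$ be the coefficient of the identity, or equivalently the average over $M$ mod $b$. For $|\omega|<1$ put
$$Q=(1-\omega D)^{-1},\qquad \varphi(\omega)=\tau(DQ)/\tau(Q).$$
Then $\omega\varphi=1-1/\tau(Q)$. From $2\,{\rm Re}\,Q-1=(1-|\omega|^2)|Q|^2$ we get
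$$\big(1-|\omega\varphi|^2\big)\,|\tau(Q)|^2=\big(1-|\omega|^2\big)\,\tau(|Q|^2). \tag{S2}$$
So $|\omega\varphi|<1$, and the Schwarz lemma gives $|\varphi|\le1$.

By Rouché's theorem, the equation $\omega=z^2\varphi(\omega)$ has a unique solution $\omega(z)$ in the unit disc, analytic for $|z|<1$. Set $f=z\varphi(\omega(z))$. Then
$$\omega=zf,\qquad f^2=\omega\varphi,\qquad \tau(Q)=N:=\frac1{1-f^2}.$$
Let $y=(1-f^2)zDQ$, with coefficients $y_p(z)$. Then $y_0=f$. Also $y_p=y_{-p}$, because $y$ is a function of $D$. Writing $Y=y-f$, the identity $y(1-zfD)=(1-f^2)zD$ becomes
$$zD(1+fY)=f+Y. \tag{S3}$$

*Exact solution.* Let subscripts 1 and 2 denote evaluation at $\xi$ and $\zeta$. Define formal power series in $z$ by
$$X_1=N+Y_2X_2,\qquad X_2=Nf+Y_1X_1.$$
Put $G_0=(1+fY_1)X_1$ and $G_1=(1+fY_2)X_2$. Equation (S3) gives
$$zD_1G_0=(f+Y_1)X_1=G_1,\qquad zD_2G_1=(f+Y_2)X_2=G_0-1.$$
These recursions determine the even and odd parts of $\sum_tz^tW_t$. Therefore
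$$\sum_tz^tW_t=G_0+G_1=(1+f)(N+Y_1X_1+Y_2X_2).$$
Iterating the equations for $X_1$ and $X_2$, we find for a reduced word $g$ with exponents $p_1,\dots,p_L$ that
$$\sum_tz^tw_t(g)=\frac{f^{s(g)}}{1-f}\;y_{p_1}\cdots y_{p_L}. \tag{S4}$$
Here $s(g)=1$ if the rightmost letter is a power of $\zeta$, and $s(g)=0$ otherwise. Since $y_p=y_{-p}$, this proves the inversion symmetry.

*Escape.* Let $S=\sum_{p\ne0}|y_p|^2$. Taking $\ell^2$ norms in Eq. (S3) gives $|f|^2+S=|z|^2(1+|f|^2S)$. Hence
$$S=\frac{|z|^2-|f|^2}{1-|z|^2|f|^2}\le1.$$
Parseval's identity on a circle $|z|=R<1$ and Eq. (S4) now give
$$\sum_tR^{2t}E_t\le\max_{|z|=R}\frac{2}{|1-f|^2\,(1-\theta S)}. \tag{S5}$$
Since $1/(1-f)=(1+f)\tau(Q)$, it remains to bound $\tau(Q)$ for $|z|<1$.

We have $|\omega\varphi|=|f|^2\ge|\omega|^2$, so $1-|\omega\varphi|^2\le2(1-|\omega|^2)$. Equation (S2) then implies
$$\tau(|Q|^2)\le2|\tau(Q)|^2.$$
If $\tau(Q)$ were unbounded, $\omega$ would approach the reciprocal of an eigenvalue of $D$ along some sequence. The ratio $\tau(|Q|^2)/|\tau(Q)|^2$ would tend to $1/\mu$, where $\mu$ is the fraction of residues $M$ with that eigenvalue.

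If $b$ has a prime factor $p\ge5$, reducing $M^2$ mod $p$ shows that $\mu\le2/5$. Otherwise $9\mid b$, and reducing mod 9 gives $\mu\le1/3$. In both cases $1/\mu>2$, a contradiction. Letting $R\to1$ in Eq. (S5) proves summability.

*Exponential decay.* Gauss sums give $|\tau(D^s)|^2=\gcd(s,b)/b\le s'/b$, where $s'$ is the odd part of $s$. For $|\omega|=2/5$ and $b\ge29$,
$$|\tau(Q)-1|\le b^{-1/2}\sum_{s\ge1}\sqrt{s'}\,(2/5)^s<\frac{0.734}{\sqrt{29}}<\frac4{29}.$$
(The first eight terms sum to less than $0.732$, and the rest to less than $0.002$.) Thus $|\omega\varphi|<4/25$ and $|\varphi|<2/5$ on this circle.

Rouché's theorem now continues $\omega$, $f$ and $y$ analytically to a disc of radius greater than one, with $|f|<1/2$. By continuity, $\theta S<1$ slightly beyond the unit circle. Equation (S5) therefore holds, with a finite right side, for some $R>1$. ∎

## III. Interference between branches

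On the traceless operators of any $H_k$, define
$$K_t(\gamma)=\sum_gw_t(g)\,\overline{w_t(g\gamma)}\;{\rm Ad}(g).$$

**Lemma 4.** *For every $\gamma\in\Gamma$,*
$$\|K_t(\gamma)\|\le b\,(|\gamma|+1)\,\theta^{|\gamma|/2-1}E_t.$$

*Proof.* Let $g'$ be the longest common left part of the reduced words $g$ and $g\gamma$, and write $g=g'v$ and $g\gamma=g'v'$. Then $\gamma=v^{-1}v'$ and $|v|+|v'|\ge|\gamma|$. The words $v$ and $v'$ do not begin with the same letter. In the product $v^{-1}v'$, therefore, no letters cancel and at most one pair merges. A given $\gamma$ thus arises from at most $b(|\gamma|+1)$ pairs $(v,v')$.

Fix one pair. The words $g'$ that occur with it are those for which $g'v$ and $g'v'$ are reduced. This condition is unaffected by inverting letters of $g'$, and by Lemma 3 so is the coefficient $w_t(g'v)\overline{w_t(g'v')}$. Averaging ${\rm Ad}(g')$ over all such inversions gives an alternating product of $|g'|$ operators from Lemma 1. The contribution of this pair therefore has norm at most
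$$\theta^{-1}\sum_{g'}\theta^{|g'|}\,|w_t(g'v)|\,|w_t(g'v')|.$$

Inverting letters of $v$ produces $2^{|v|}$ distinct words with the same amplitude, since $b$ is odd. Using $2\theta^2\ge1$,
$$\sum_{g'}\theta^{|g'|}|w_t(g'v)|^2\le(2\theta)^{-|v|}E_t\le\theta^{|v|}E_t.$$
The same bound holds with $v'$. The Cauchy–Schwarz inequality completes the proof. ∎

## IV. Thermalization of product states

We now prove Theorem 1. Dropping $r^t$, the state after $t$ steps is $\sum_gw_t(g)(gu)^{\otimes n}$. Trace out $n-k$ qubits and take the traceless part on $H_k$. This gives
$$\rho_k(t)-\rho_{\rm mc}^{(k)}=\sum_{|\gamma|\le2t}\langle\gamma u|u\rangle^{n-k}\,K_t(\gamma)\,O_\gamma, \tag{S6}$$
where $O_\gamma$ is the traceless part of $(|u\rangle\langle\gamma u|)^{\otimes k}$. In particular $\|O_\gamma\|_F\le1$.

Say that $\gamma$ *almost fixes* $x$ if
$$1-|\langle\gamma u|u\rangle|^2<n^{-1/2}.$$
Since $\sum_\gamma\|K_t(\gamma)\|\le b^t\le n$ and $k\le n/2$, the terms that do not almost fix $x$ contribute at most $ne^{-\sqrt n/4}$ to Eq. (S6).

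Suppose $\gamma$ and $\gamma'$ both almost fix $x$ and have length at most $2t$. In the basis $(u,u^\perp)$ their off-diagonal parts have norm below $n^{-1/4}$, so $\|\gamma\gamma'-\gamma'\gamma\|\le4n^{-1/4}$. For $1\le t\le T_n$ it follows that
$$\|\gamma\gamma'\gamma^{-1}\gamma'^{-1}-1\|^2\le16n^{-1/2}\le2^{4-11bt}<2^{-b(8t+2)}.$$
By Lemma 2, $\gamma$ and $\gamma'$ commute.

The remaining terms thus lie in one abelian subgroup of $\Gamma$. By the Kurosh subgroup theorem, this subgroup either has at most $b$ elements or is infinite cyclic. In the second case its generator $\gamma_0$ is conjugate to a cyclically reduced word of length at least two, so $|\gamma_0^s|\ge2|s|$.

In either case the sum of $(|\gamma|+1)\theta^{|\gamma|/2}$ over the subgroup is bounded by a constant depending only on $b$. Lemma 4 gives Eq. (3) with $\varepsilon_t=CE_t$, and Lemma 3 gives the stated decay.

It remains to treat small $b$. For $b=1$, $U$ is a rotation and creates no entanglement.

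For $b=3$, $D$ takes one value on two of the three residues. The corresponding eigenprojections of $D(\zeta)$ and $D(\xi)$ on $\ell^2(\Gamma)$ each have canonical trace $2/3$, so their intersection has trace at least $1/3$. The spectral measure of $D(\zeta)D(\xi)$ at $e$ therefore has an atom of weight at least $1/3$. Wiener's theorem gives $\limsup_t|w_t(e)|^2\ge1/9$.

Take $x$ off the countably many axes of $\Gamma$. At fixed $t$ and $n\to\infty$, $\rho_k(t)$ tends, up to $r^t$, to
$$\sum_g|w_t(g)|^2\,(|gu\rangle\langle gu|)^{\otimes k}.$$
This state has an eigenvalue of at least $|w_t(e)|^2$. For $k=9$ all microcanonical eigenvalues equal $1/10$, so Eq. (3) cannot hold with $\varepsilon_t\to0$. ∎

## V. Ergodic dynamics

We first derive an inequality used for both Theorems 2 and 3. Give the traceless operators on $H_n$ the norm $\|B\|_2^2={\rm Tr}(B^\dagger B)/(n+1)$, and let $\mathcal UB=U^\dagger BU$.

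The map $(\sigma B)(x)=\langle x|B|x\rangle$ is a contraction into $L^2(S^2)$. Its adjoint is $\sigma^*h={\rm Op}(h-\int h)$, where
$$ {\rm Op}(h)=(n+1)\int h(y)\,|y\rangle\langle y|\,dy,\qquad {\rm Op}(1)=1.$$

Suppose that for each $1\le d<T$ we have $U^d=\sum_i\lambda_iV_i$, with $V_i$ unitary and $\sum_i|\lambda_i|\le b^{d/2}$. Let $N_d$ be the norm of the diagonal part $B\mapsto\sum_i|\lambda_i|^2V_i^\dagger BV_i$ on traceless operators. Choose a set $\mathcal G\subset S^2$ with indicator $\chi$, and let
$$\Delta=\sup_{x\in\mathcal G}\ \max_{d,\;i\ne i'}\ (n+1)\int|\langle y|V_i|x\rangle|\,|\langle y|V_{i'}|x\rangle|\,dy.$$

For $i\ne i'$, the map $h\mapsto\chi(x)\langle x|V_i^\dagger{\rm Op}(h)V_{i'}|x\rangle$ has kernel
$$\chi(x)\,(n+1)\,\langle x|V_i^\dagger|y\rangle\langle y|V_{i'}|x\rangle.$$
The integral of its modulus over $y$ is at most $\Delta$. The integral over $x$ is at most 1, by Cauchy–Schwarz and ${\rm Op}(1)=1$. Schur's test bounds its norm by $\sqrt\Delta$. Therefore
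$$\|\chi\sigma\,\mathcal U^d\sigma^*\chi\|\le N_d+b^d\sqrt\Delta.$$

Now let $\mathcal LB=(\chi\sigma\,\mathcal U^tB)_{0\le t<T}$. The blocks of $\mathcal L\mathcal L^*$ are $\chi\sigma\,\mathcal U^{t-s}\sigma^*\chi$. Summing their norms along a row bounds $\|\mathcal L\|^2$. For every traceless $B$ we obtain
$$\frac1T\sum_{t<T}\int|\sigma\,\mathcal U^tB|^2\,dx\le\frac{\|B\|_2^2}{T}\Big[1+2\sum_{d=1}^{T-1}\big(N_d+b^d\sqrt\Delta\big)\Big]+|\mathcal G^c|\,\|B\|^2. \tag{S7}$$

*Proof of Eq. (5).* Take $1\le T\le T_n$ and use the expansion (S1). Then $N_d=\|K_d(e)\|$, which is summable by Lemmas 3 and 4. Let $\mathcal G$ consist of the points not almost fixed by any $\gamma\ne e$ with $|\gamma|\le2T$.

For $x\in\mathcal G$, distinct words $g,g'$ of length at most $T$, and any unit vector $v\in\mathbb C^2$,
$$|\langle v|gu\rangle|\,|\langle v|g'u\rangle|\le\tfrac12\big(1+|\langle gu|g'u\rangle|\big)\le1-\tfrac14n^{-1/2}.$$
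Hence $\Delta\le(n+1)e^{-\sqrt n/4}$, and the bracket in Eq. (S7) is bounded uniformly in $n$ and $T$.

To estimate $|\mathcal G^c|$, let $\gamma\neq e$ have eigenvalues $e^{\pm i\phi}$, and let $\vartheta$ be the angle between its axis and $x$. Then
$$1-|\langle\gamma u|u\rangle|^2=\sin^2\phi\,\sin^2\vartheta.$$
The group $\Gamma$ has no element of order two, so Lemma 2 gives $4\sin^2\phi=2-{\rm Tr}\,\gamma^2\ge2^{-b(4T+2)}$. The set where $\sin^2\vartheta<s$ has measure at most $s$, and there are at most $2b^{2T}\le2^{bT+1}$ words to consider. Therefore
$$|\mathcal G^c|\le2^{5bT+2b+3}\,n^{-1/2}\le2^{8bT}n^{-1/2}\le n^{-1/8}.$$

The right side of Eq. (S7) is thus at most
$$C\|B\|_2^2/T+n^{-1/8}\|B\|^2. \tag{S8}$$
Applying this to the traceless part of $B$ proves Eq. (5) for $T\le T_n$. Covering a long window by shorter ones gives $\mathcal D_n(T')\le2\mathcal D_n(T)$ for $T'\ge T$, which handles longer times. The finitely many $n$ with $T_n=0$ are absorbed into $C$.

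*Proof of Eq. (6).* Subtract the microcanonical mean from $A$ and normalize so that $\|A\|\le1$. The function $\langle x|A|x\rangle$ is a polynomial of degree at most $k$.

The map $h\mapsto\langle x|{\rm Op}(h)|x\rangle$ multiplies spherical harmonics of degree $l$ by $\prod_{i=0}^{l-1}\frac{n-i}{n+2+i}$ [17]. For $l\le k\le n$ this factor is bounded below by a positive constant depending only on $k$. An operator on $H_n$ is determined by its expectation values in the states $|x\rangle$. The compression of $A$ to $H_n$ therefore equals ${\rm Op}(h)$ for some $h$ with $\|h\|_{L^2}\le C_k$.

Let $B=\sum_m\langle m|A|m\rangle\,|m\rangle\langle m|$. This operator is traceless, commutes with $U$, and has norm at most 1. The left side of Eq. (6) is
$$\nu=\|B\|_2^2=\int h\,\sigma B\,dx.$$
By Cauchy–Schwarz and the bound (S8) with $T=T_n$,
$$\nu^2\le C_k'\big(\nu/T_n+n^{-1/8}\big).$$
Hence $\nu=O(1/\log n)$. ∎

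## VI. Detuned pulses

We finally prove Theorem 3, treating even and odd $n$ separately so that $r$ is fixed. Up to a phase,
$$U=D(\zeta)\,\Theta\,r,\qquad \Theta=e^{-i\delta J_z^2/n}.$$
Expand $U^d$ into the $b^d$ unitaries
$$V_{\mathbf p}=(\zeta^{p_d}\Theta r)\cdots(\zeta^{p_1}\Theta r),$$
each with a coefficient of modulus $b^{-d/2}$. We estimate the terms in Eq. (S7) for fixed $T$.

*Diagonal part.* Let $P_z$ and $P_x$ be the averages of ${\rm Ad}$ over the powers of $\zeta$ and of $\xi$. The diagonal part is $\Phi^d$, where
$$\Phi={\rm Ad}(r^{-1})\,{\rm Ad}(\Theta^{-1})\,P_z.$$
The projection $P_z$ commutes with ${\rm Ad}(\Theta)$, so $\|\Phi^2\|=\|P_zP_x\|$. Since $P_z=P_zC^z_1$ and $P_x=C^x_1P_x$, Lemma 1 bounds this by $\theta^2$. Thus $N_d\le\theta^{d-1}$ for every $n$ and $\delta$.

*Motion of one branch.* Put $\mathbf s=2\mathbf J/n$, so that $\mathbf s^2=1+2/n$. If a sequence of states has $\langle\mathbf s\rangle\to x$ with $|x|=1$, then the variances of all components of $\mathbf s$ tend to zero. We also have the exact identities
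$$\Theta^\dagger s_+\Theta=s_+e^{i\delta(s_z+1/n)},\qquad \Theta^\dagger s_z\Theta=s_z.$$
After $\Theta$ acts, therefore, $\langle\mathbf s\rangle\to\Lambda(x)$, where the twist $\Lambda$ rotates $x$ about $\hat z$ by the angle $\delta x_z$.

By induction, the mean of $\mathbf s$ in $V_{\mathbf p}|x\rangle$ tends to $F_{\mathbf p}(x)$, where
$$F_{\mathbf p}=(\zeta^{p_d}\Lambda r)\cdots(\zeta^{p_1}\Lambda r).$$
The argument also applies to sequences $x_n\to x$, so the convergence is uniform in $x$. The probability density $(n+1)|\langle y|V_{\mathbf p}|x\rangle|^2$ on the sphere has mean $n\langle\mathbf s\rangle/(n+2)$. It therefore concentrates at $F_{\mathbf p}(x)$.

*Distinct branches.* We claim that $F_{\mathbf p}\ne F_{\mathbf p'}$ whenever $\mathbf p\ne\mathbf p'$ have the same length and $\delta$ is large. Let $i$ be the first index at which they differ. If $i=d$, then $F_{\mathbf p}F_{\mathbf p'}^{-1}$ is a nontrivial rotation.

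Otherwise this map contains $L=2(d-i)$ twists $\Lambda^{\pm1}$. The rotations $R_1,\dots,R_{L-1}$ between consecutive twists have the forms
$$r\zeta^p,\qquad \zeta^{-p}r^{-1},\qquad r\zeta^{p_i-p_i'}r^{-1}.$$
None preserves the $z$ axis; for the last form this uses that $b$ is odd.

The derivative of $\Lambda^{\pm1}$ at $x$ is an isometry plus the map $v\mapsto\pm\delta\,v_z\,\hat z\times\Lambda^{\pm1}(x)$. Let $x_0$ be the point before the first twist and $x_l$ the point just after the $l$th. By the chain rule, the derivative of $F_{\mathbf p}F_{\mathbf p'}^{-1}$ has norm at least
$$\delta^L\,|\hat z\times x_0|\,|\hat z\times x_L|\prod_{l=1}^{L-1}\big|\hat z\cdot R_l(\hat z\times x_l)\big|-O(\delta^{L-1}),$$
with the error uniform in the starting point.

Each factor is a fixed function of one point $x_l$ and vanishes only on a null set. All the maps preserve area, so each $x_l$ is uniformly distributed when the starting point is. Hence there is $c>0$ such that, for every $\delta$, some starting point makes all the factors exceed $c$. The derivative is then unbounded as $\delta\to\infty$, which proves the claim.

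The maps are real analytic in $(\delta,x)$. Outside a countable set of $\delta$, all the maps $F_{\mathbf p}$ of each length are therefore distinct, and any two agree only on a null set of $x$.

*Conclusion.* Fix such a $\delta$. Let $\mathcal G$ be the set where $|F_{\mathbf p}(x)-F_{\mathbf p'}(x)|\ge\eta$ for all distinct $\mathbf p,\mathbf p'$ of equal length below $T$. On $\mathcal G$ the densities of different branches concentrate at separated points, so Cauchy–Schwarz gives $\Delta\to0$ as $n\to\infty$. Also $|\mathcal G^c|\to0$ as $\eta\to0$. Taking these limits in that order in Eq. (S7) yields
$$\limsup_{n\to\infty}\mathcal D_n(T)\le\frac1T\Big(1+\frac2{1-\theta}\Big).$$
The argument for Eq. (6) gives $\nu\le C_k\,\mathcal D_n(T)^{1/2}$ for every $T$, so $\nu\to0$. ∎
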